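\documentclass[oneside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\fpl}{(-\Delta)_p^s}
\newcommand{\veps}{\varepsilon}
\newcommand*\dd{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The three representations of the fractional $p$-Laplacian:\\[3pt]
a short proof by symmetry and monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the semigroup, extension and
Balakrishnan formulas of del Teso, G\'omez-Castro and V\'azquez for the
fractional $p$-Laplacian, for all $0<s<1$ and $1<p<\infty$. It rests on one
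estimate: the even part of the singular integrand is absolutely integrable. We
obtain it from the monotonicity of the nonlinearity and a telescoping integral
in one variable, with no distinction between $p<2$ and $p\ge2$. Each formula
then follows from Fubini's theorem or from dominated convergence.

We also treat critical points when $p=2/(2-s)$, a case included in the original
statements but not in their proofs. The operator may then be infinite, and the
three formulas hold whenever it has a finite or infinite value.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$, and put $\Phi_p(t)=|t|^{p-2}t$.
The fractional $p$-Laplacian of $u:\Rn\to\R$ at a point $x_0$ is the principal
value
\begin{equation}\label{eq:def}
 \fpl u(x_0)=C_1\lim_{\veps\to0^+}\int_{|z|>\veps}
 \frac{\Phi_p(u(x_0)-u(x_0+z))}{|z|^{n+sp}}\dd z,
\end{equation}
with an arbitrary normalization $C_1>0$. For $p=2$ this is the fractional
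Laplacian, which can be recovered from local operators by the classical methods
of Bochner \cite{Boc}, Caffarelli and Silvestre \cite{CS}, and Balakrishnan
\cite{Bal}. Del Teso, G\'omez-Castro and V\'azquez \cite{TGV} discovered that
all three methods work for every $p$, provided that the linear operators are
applied to $\Phi_p(u(x_0)-u(\cdot))$. Their formulas are the following.

\medskip
\noindent (i) In terms of the heat semigroup $e^{t\Delta}$,
\begin{equation}\label{eq:S}
 \fpl u(x_0)=C_2\int_0^\infty e^{t\Delta}[\Phi_p(u(x_0)-u(\cdot))](x_0)
 \frac{\dd t}{t^{1+\frac{sp}2}}.
\end{equation}
(ii) In terms of the extension operator $E_{s,p}$, recalled in
Section~\ref{sec:ext},
\begin{equation}\label{eq:E}
 \fpl u(x_0)=C_3\lim_{y\to0^+}
 \frac{E_{s,p}[\Phi_p(u(x_0)-u(\cdot))](x_0,y)}{y^{sp}}.
\end{equation}
(iii) In terms of the resolvent $(t-\Delta)^{-1}$,
\begin{equation}\label{eq:B}
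 \fpl u(x_0)=C_4\int_0^\infty
 \Delta(t-\Delta)^{-1}[\Phi_p(u(x_0)-u(\cdot))](x_0)
 \frac{\dd t}{t^{1-\frac{sp}2}}.
\end{equation}
With the abbreviations $\sigma=\frac{sp}2$ and $m=\frac{n+sp}2$, which we use
throughout, the constants are
\begin{equation}\label{eq:const}
 C_2=\frac{\pi^{n/2}}{2^{sp}\Gamma(m)}\,C_1,\qquad
 C_3=\frac{\pi^{n/2}\Gamma(\sigma)}{\Gamma(m)}\,C_1,\qquad
 C_4=\frac{C_2}{\Gamma(1+\sigma)}.
\end{equation}

\medskip
\noindent{\bf Aim and main results.}
Our purpose is to give a simpler proof of these formulas, which are
Theorems~2.1, 3.1 and 4.1 of \cite{TGV}. We take $u$ in $C_b^2(\Rn)$, the class
of bounded $C^2$ functions (bounds on the derivatives are not needed), and
assume for the moment that
\begin{equation}\label{eq:H}
 p>\frac2{2-s}\qquad\text{or}\qquad \nabla u(x_0)\ne0. \tag{H}
\end{equation}
The first alternative is the same as $2p-2>sp$, and it holds for all $p\ge2$.
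Define the bounded continuous functions
\begin{equation}\label{eq:fg}
 f(z)=\Phi_p(u(x_0)-u(x_0+z)),\qquad g(z)=\frac{f(z)+f(-z)}2 .
\end{equation}
By translation invariance, the operators in \eqref{eq:S}--\eqref{eq:B} may be
applied to $f$ and evaluated at the origin. Their kernels are even, so only the
even part $g$ of $f$ contributes. The one estimate that we need is
\begin{equation}\label{eq:key}
 \int_\Rn\frac{|g(z)|}{|z|^{n+sp}}\dd z<\infty,
\end{equation}
see Lemma~\ref{lem:key}. It turns \eqref{eq:def} into an ordinary Lebesgue
integral,
\begin{equation}\label{eq:leb}
 \fpl u(x_0)=C_1\int_\Rn\frac{g(z)}{|z|^{n+sp}}\dd z,
\end{equation}
and after that each formula takes a few lines. They are proved in
Sections~\ref{sec:semi}, \ref{sec:ext} and~\ref{sec:bal}.

The usual obstacle to a bound like \eqref{eq:key} is that $\Phi_p'$ blows up at
$0$ when $p<2$. We never differentiate $\Phi_p$. Since it is odd and
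increasing, $|g|$ is bounded on a small ball by the difference of two
translates of one increasing function of one variable. The integral of this
difference telescopes, and only two short end intervals survive.

\medskip
\noindent{\bf The borderline exponent.}
The statements in \cite{TGV} ask for $\nabla u(x_0)\ne0$ only when
$p<\frac2{2-s}$. They therefore include one case outside \eqref{eq:H}, namely
$p=\frac2{2-s}$ with $\nabla u(x_0)=0$, which the proofs given there do not
cover. In this case the formulas cannot always be identities between real
numbers: if $u(x)=-|x-x_0|^2$ near $x_0$, the integrand in \eqref{eq:def} is
$|z|^{-n}$ near the origin (this example is taken from
\cite[Section~2]{KKL}). In Section~\ref{sec:border} we show that they hold,
with improper integrals in $t$, whenever the limit \eqref{eq:def} exists in
$[-\infty,+\infty]$. The rest of the paper does not depend on that section.

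\medskip
\noindent{\bf Comments on related literature.}
In \cite{TGV}, formulas \eqref{eq:S} and \eqref{eq:B} are proved independently
of each other. Each proof truncates both the space variable and $t$, and then
removes the truncations by means of three kernel estimates, chosen according to
$p$ and $\nabla u(x_0)$. Kim, Kim and Lee \cite{KimKL} use the same double
truncation for the semigroup formula on hyperbolic spaces, under hypothesis
\eqref{eq:H}. Our proofs of these two formulas need no truncation, and no
analysis of the profile of the resolvent kernel. Our proof of \eqref{eq:E} is
essentially that of \cite{TGV}, with \eqref{eq:key} in place of the three
estimates.

For $p>\frac2{2-s}$, the bound \eqref{eq:key} follows from the pointwise
estimates on $g$ of Iannizzotto, Mosconi and Squassina
\cite[Lemma~2.11]{IMS}, where $p<2$ and $p\ge2$ are treated separately. Under
\eqref{eq:H} it can be extracted from the proof of Lemma~3.6 of Korvenp\"a\"a,
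Kuusi and Lindgren \cite{KKL}, on which \cite{TGV} relies for $p<2$. That proof
combines an inequality for the increments of $\Phi_p$ with an estimate for a
singular integral over the sphere \cite[Lemmas~3.2, 3.4 and~3.5]{KKL}. Thus
what we contribute is the telescoping proof of \eqref{eq:key}, which needs
neither tool, and not the estimate itself. It is modelled on the familiar proof
that the nonlocal mean curvature of a smooth set is finite, in which everything
cancels except a thin region around the tangent plane; see for instance
\cite{Lom}.

The remaining ingredients come from the linear theory. The symmetrized integral
and the kernel identity \eqref{eq:kernel} can be found in Kwa\'snicki's survey
\cite{Kwa}; for the latter see also Stinga and Torrea \cite[Lemma~5.1]{ST}.
Passing from Bochner's formula to Balakrishnan's by a Laplace transform is
standard for fractional powers of operators, cf.\ \cite{MS}.

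\section{Semigroup representation}\label{sec:semi}

The heat semigroup acts on bounded functions by convolution with
$G_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/(4t)}$. Hence the function integrated in
\eqref{eq:S} is
\[
 h(t):=e^{t\Delta}[f](0)=\int_\Rn G_t(z)f(z)\dd z=\int_\Rn G_t(z)g(z)\dd z .
\]

\begin{theorem}\label{thm:semi}
Let $s\in(0,1)$, $p\in(1,\infty)$, $u\in C_b^2(\Rn)$ and $x_0\in\Rn$ satisfy
\eqref{eq:H}. Then \eqref{eq:S} holds, and its integral converges absolutely.
\end{theorem}

For $p=2$ one has $h(t)=u(x_0)-e^{t\Delta}[u](x_0)$, and this is Bochner's
formula.

\begin{proof}
For $z\ne0$, the substitution $\tau=|z|^2/(4t)$ gives
\begin{equation}\label{eq:kernel}
 C_2\int_0^\infty G_t(z)\frac{\dd t}{t^{1+\sigma}}
 =\frac{2^{sp}C_2}{\pi^{n/2}|z|^{n+sp}}\int_0^\infty e^{-\tau}\tau^{m-1}\dd\tau
 =\frac{C_1}{|z|^{n+sp}}.
\end{equation}
Together with \eqref{eq:key}, this shows that $G_t(z)g(z)t^{-1-\sigma}$ is
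integrable on $\Rn\times(0,\infty)$. By Fubini's theorem, $h(t)t^{-1-\sigma}$
is integrable on $(0,\infty)$ and
\[
 C_2\int_0^\infty h(t)\frac{\dd t}{t^{1+\sigma}}
 =C_1\int_\Rn\frac{g(z)}{|z|^{n+sp}}\dd z=\fpl u(x_0). \qedhere
\]
\end{proof}

\section{The extension problem}\label{sec:ext}

As in \cite{TGV}, the extension of a bounded continuous function $\varphi$ is
defined for $y>0$ by
\[
 E_{s,p}[\varphi](x,y)=\int_\Rn P(x-z,y)\varphi(z)\dd z,\qquad
 P(z,y)=\frac{\Gamma(m)}{\pi^{n/2}\Gamma(\sigma)}\,
 \frac{y^{sp}}{(|z|^2+y^2)^{m}} .
\]

\begin{theorem}\label{thm:ext}
Let $s\in(0,1)$, $p\in(1,\infty)$, $u\in C_b^2(\Rn)$ and $x_0\in\Rn$ satisfy
\eqref{eq:H}. Then \eqref{eq:E} holds.
\end{theorem}

\begin{proof}
Since $P$ is even in $z$, the value of $C_3$ gives
\begin{equation}\label{eq:poisson}
 C_3\,\frac{E_{s,p}[f](0,y)}{y^{sp}}
 =C_1\int_\Rn\frac{f(z)}{(|z|^2+y^2)^{m}}\dd z
 =C_1\int_\Rn\frac{g(z)}{(|z|^2+y^2)^{m}}\dd z .
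\end{equation}
The last integrand is dominated by $|g(z)||z|^{-n-sp}$. By \eqref{eq:key} and
dominated convergence, the right-hand side tends to \eqref{eq:leb} as
$y\to0^+$.
\end{proof}

\begin{remark}
Although the proof does not use it, let us check that $U=E_{s,p}[\varphi]$
solves the local problem
\[
 \Delta_xU+\frac{1-sp}{y}\,U_y+U_{yy}=0\quad\text{for }y>0,\qquad
 U(\cdot,0)=\varphi,
\]
which for $p=2$ is that of \cite{CS}. If $V$ is a function of
$\rho=(|x|^2+y^2)^{1/2}$, the differential operator sends $y^{sp}V$ to
$y^{sp}(V''+\frac{2m+1}\rho V')$, and this vanishes for $V=\rho^{-2m}$. So $P$
solves the equation, and so does $U$, by differentiation under the integral.
Integrating
$\Gamma(m)(1+|z|^2)^{-m}=\int_0^\infty e^{-\tau(1+|z|^2)}\tau^{m-1}\dd\tau$ in
$z$ shows that $P(\cdot,1)$ has integral one. The boundary condition now
follows from $U(x,y)=\int_\Rn P(z,1)\varphi(x-yz)\dd z$.
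\end{remark}

\section{Balakrishnan's formula}\label{sec:bal}

We first recall the meaning of the operator in \eqref{eq:B}. For $t>0$, the
integrable kernel $K_t=\int_0^\infty e^{-t\tau}G_\tau\dd\tau$ has Fourier
transform $(t+|\xi|^2)^{-1}$. Thus $v=(t-\Delta)^{-1}f$, the unique bounded
distributional solution of $tv-\Delta v=f$, is $K_t*f$, and $\Delta v=tv-f$ is
a continuous function. As $f(0)=0$, we get
\begin{equation}\label{eq:laplace}
 \Delta(t-\Delta)^{-1}[f](0)=t\int_0^\infty e^{-t\tau}h(\tau)\dd\tau .
\end{equation}

\begin{theorem}\label{thm:bal}
Let $s\in(0,1)$, $p\in(1,\infty)$, $u\in C_b^2(\Rn)$ and $x_0\in\Rn$ satisfy
\eqref{eq:H}. Then \eqref{eq:B} holds, and its integral converges absolutely.
\end{theorem}

\begin{proof}
For $\tau>0$ we have
\begin{equation}\label{eq:gamma}
 C_4\int_0^\infty e^{-t\tau}t^{\sigma}\dd t
 =\frac{C_4\,\Gamma(1+\sigma)}{\tau^{1+\sigma}}=\frac{C_2}{\tau^{1+\sigma}}.
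\end{equation}
By Theorem~\ref{thm:semi}, $e^{-t\tau}t^\sigma h(\tau)$ is therefore integrable
on $(0,\infty)^2$. Using \eqref{eq:laplace} and Fubini's theorem, we conclude
that
\[
 C_4\int_0^\infty\Delta(t-\Delta)^{-1}[f](0)\frac{\dd t}{t^{1-\sigma}}
 =C_2\int_0^\infty h(\tau)\frac{\dd\tau}{\tau^{1+\sigma}}=\fpl u(x_0). \qedhere
\]
\end{proof}

\section{The borderline exponent}\label{sec:border}

At a critical point with $p=\frac2{2-s}$, estimate \eqref{eq:key} may fail. We
then read the right-hand sides of \eqref{eq:def}--\eqref{eq:B} as the limits,
when $\veps\to0^+$, of
\begin{align*}
 J_1(\veps)&=C_1\int_{|z|>\veps}\frac{f(z)}{|z|^{n+sp}}\dd z, &
 J_2(\veps)&=C_2\int_{\veps^2}^\infty h(t)\frac{\dd t}{t^{1+\sigma}},\\
 J_3(\veps)&=C_3\,\frac{E_{s,p}[f](0,\veps)}{\veps^{sp}}, &
 J_4(\veps)&=C_4\int_0^{\veps^{-2}}\Delta(t-\Delta)^{-1}[f](0)
 \frac{\dd t}{t^{1-\sigma}} .
\end{align*}
These quantities are finite because $f$ is bounded. If the integral in
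\eqref{eq:S} or \eqref{eq:B} exists in the Lebesgue sense, it agrees with the
corresponding limit.

\begin{theorem}\label{thm:border}
Let $s\in(0,1)$, $p=\frac2{2-s}$, $u\in C_b^2(\Rn)$ and $\nabla u(x_0)=0$. If
one of $J_1,\dots,J_4$ has a limit in $[-\infty,+\infty]$ as $\veps\to0^+$,
then all four have that limit. In particular, \eqref{eq:S}, \eqref{eq:E} and
\eqref{eq:B} hold whenever $\fpl u(x_0)$ exists, finite or not.
\end{theorem}

The proof is an Abelian argument that compares smooth and sharp cut-offs.
Pointwise implications of this kind for $p=2$ are studied in
\cite[Section~3]{Kwa}.

\begin{proof}
\textbf{Step 1.} Let $w$ be bounded and continuous on $(0,\infty)$, with a
limit $A$ at $0$ and $\int_1^\infty|w|\frac{\dd r}r<\infty$. Let $\phi$ be such
that $\psi=\phi-\chi_{(1,\infty)}$ belongs to $L^1((0,\infty),\frac{\dd r}r)$.
By dominated convergence, as $\delta\to0^+$,
\[
 \int_0^\infty w(r)\,\phi\Big(\frac r\delta\Big)\frac{\dd r}r
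 -\int_\delta^\infty w(r)\frac{\dd r}r
 =\int_0^\infty w(\delta r)\psi(r)\frac{\dd r}r
 \longrightarrow A\int_0^\infty\psi(r)\frac{\dd r}r .
\]
If $A=0$, the difference on the left tends to $0$. If $A\ne0$, it stays
bounded, while $\int_\delta^\infty w\frac{\dd r}r$ tends to $+\infty$ or to
$-\infty$. In both cases, if one of the two integrals on the left has a limit
in $[-\infty,+\infty]$, the other has the same limit.

\smallskip
\noindent\textbf{Step 2.} Since $sp=2(p-1)$, Taylor's formula and the
boundedness of $u$ give $|f(z)|\le C|z|^{sp}$ on $\Rn$, and
$r^{-sp}f(rz)\to\Phi_p(-\frac12D^2u(x_0)z\cdot z)$ as $r\to0^+$. Hence
\[
 w_1(r)=\int_{\mathbb S^{n-1}}\frac{f(r\omega)}{r^{sp}}\dd\omega,\qquad
 w_2(t)=\frac{h(t)}{t^\sigma}
 =\int_\Rn G_1(z)\frac{f(\sqrt t\,z)}{t^{\sigma}}\dd z
\]
are bounded and, by dominated convergence, have limits at $0$. They are
$O(r^{-sp})$ and $O(t^{-\sigma})$ at infinity, so Step~1 applies to both.

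Let $\gamma_k(r)=\frac1{\Gamma(k)}\int_0^re^{-\tau}\tau^{k-1}\dd\tau$.
Restricting the integral in \eqref{eq:kernel} to $t>\veps^2$ multiplies it by
$\gamma_m(|z|^2/(4\veps^2))$, and restricting that in \eqref{eq:gamma} to
$t<\veps^{-2}$ multiplies it by $\gamma_{1+\sigma}(\tau/\veps^2)$. We combine
this with \eqref{eq:poisson} and \eqref{eq:laplace}, which do not depend on
\eqref{eq:H}, and with Fubini's theorem, which applies because $f$ is bounded.
The result is
\begin{align*}
 J_1(\veps)&=C_1\int_\veps^\infty w_1(r)\frac{\dd r}r,\qquad
 J_3(\veps)=C_1\int_0^\infty w_1(r)\Big(1+\frac{\veps^2}{r^2}\Big)^{-m}
 \frac{\dd r}r,\\
 J_2(\veps)&=C_1\int_0^\infty w_1(r)\,\gamma_m\Big(\frac{r^2}{4\veps^2}\Big)
 \frac{\dd r}r=C_2\int_{\veps^2}^\infty w_2(t)\frac{\dd t}t,\\
 J_4(\veps)&=C_2\int_0^\infty w_2(t)\,\gamma_{1+\sigma}\Big(\frac t{\veps^2}\Big)
 \frac{\dd t}t .
\end{align*}
The continuous functions $(1+r^{-2})^{-m}$, $\gamma_m(r^2/4)$ and
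$\gamma_{1+\sigma}(r)$ are $O(r)$ at $0$ and $1+O(1/r)$ at infinity, so each is
an admissible $\phi$. Step~1 with $\delta=\veps$ compares $J_2$ and $J_3$ with
$J_1$, and with $\delta=\veps^2$ it compares $J_4$ with $J_2$.
\end{proof}

\section{Final comments}\label{sec:comments}

\noindent{\bf Regularity of $u$.}
Smoothness enters Theorems~\ref{thm:semi}, \ref{thm:ext} and~\ref{thm:bal} only
through \eqref{eq:key}. Their conclusions therefore hold for every bounded
continuous $u$ at every point where \eqref{eq:key} is true, whatever the values
of $s$ and $p$. In turn, the proof of \eqref{eq:key} uses only the one-point
Taylor bound \eqref{eq:taylor}.

\smallskip
\noindent{\bf The range $sp\ge2$.}
Constantin, Cuesta and de la Hoz \cite{CCH} base a numerical method on
\eqref{eq:B}, and they regard the relation of \eqref{eq:S} and \eqref{eq:B} to
\eqref{eq:def} as not entirely clear when $sp\ge2$. For the pointwise
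identities the threshold $sp=2$ plays no role, in agreement with \cite{TGV}:
the integrals \eqref{eq:kernel} and \eqref{eq:gamma} converge for every
$\sigma>0$.

\appendix
\section{A technical lemma}\label{sec:lemma}

Here $B_r$ is the ball of radius $r$ centred at the origin, and $C$ denotes
constants independent of $r$.

\begin{lemma}\label{lem:key}
Let $s\in(0,1)$, $p\in(1,\infty)$, $u\in C_b^2(\Rn)$ and $x_0\in\Rn$ satisfy
\eqref{eq:H}. Then the function $g$ defined in \eqref{eq:fg} satisfies
\eqref{eq:key}.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $-\nabla u(x_0)=ae_1$ with $a\ge0$. By
Taylor's formula, there is $M>0$ such that
\begin{equation}\label{eq:taylor}
 |u(x_0)-u(x_0+z)-az_1|\le M|z|^2\qquad\text{for }|z|\le1 .
\end{equation}
Let $0<r\le1$ and $b=Mr^2$. For $z\in B_r$, both $u(x_0)-u(x_0+z)$ and
$u(x_0-z)-u(x_0)$ lie in $[az_1-b,\,az_1+b]$. Since $\Phi_p$ is odd, $2g(z)$ is
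the difference of its values at these two numbers. Since $\Phi_p$ is
increasing,
\begin{equation}\label{eq:sandwich}
 2|g(z)|\le\Phi_p(az_1+b)-\Phi_p(az_1-b)\qquad\text{for }z\in B_r .
\end{equation}
If $a=0$, this says that $|g|\le b^{p-1}$ in $B_r$, so
$\int_{B_r}|g|\le Cr^{n+2p-2}$. If $a>0$, we integrate the right-hand side of
\eqref{eq:sandwich}, which is nonnegative everywhere, over the cube
$[-r,r]^n\supset B_r$. The integral in $z_1$ telescopes:
\begin{align*}
 \int_{-r}^{r}\big(\Phi_p(az_1+b)-\Phi_p(az_1-b)\big)\dd z_1
 &=\frac1a\int_{ar-b}^{ar+b}\Phi_p(t)\dd t
  -\frac1a\int_{-ar-b}^{-ar+b}\Phi_p(t)\dd t\\
 &\le\frac{4b}a\,(ar+b)^{p-1}\le Cr^{p+1}.
\end{align*}
The other variables contribute the factor $(2r)^{n-1}$, so
$\int_{B_r}|g|\le Cr^{n+p}$.

By \eqref{eq:H}, in both cases $\int_{B_r}|g|\le Cr^{n+\alpha}$ for $r\le1$,
with some $\alpha>sp$. For $r\ge1$ we have $\int_{B_r}|g|\le Cr^n$, because $g$
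is bounded. Writing $|z|^{-n-sp}=(n+sp)\int_{|z|}^\infty r^{-n-sp-1}\dd r$, we
conclude from Tonelli's theorem that
\[
 \int_\Rn\frac{|g(z)|}{|z|^{n+sp}}\dd z
 =(n+sp)\int_0^\infty\Big(\int_{B_r}|g|\Big)\frac{\dd r}{r^{n+sp+1}}<\infty .
 \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} A.~V. Balakrishnan, Fractional powers of closed operators and the
semigroups generated by them, \emph{Pacific J. Math.} 10 (1960), 419--437.

\bibitem{Boc} S. Bochner, Diffusion equation and stochastic processes,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 368--370.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to
the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32
(2007), 1245--1260.

\bibitem{CCH} L. Constantin, C.~M. Cuesta and F. de la Hoz, A matrix-based
spectral method for the numerical approximation of the fractional Laplacian and
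the fractional $p$-Laplacian of functions defined on $\mathbb R^n$,
arXiv:2605.23252 (2026).

\bibitem{TGV} F. del Teso, D. G\'omez-Castro and J.~L. V\'azquez, Three
representations of the fractional $p$-Laplacian: semigroup, extension and
Balakrishnan formulas, \emph{Fract. Calc. Appl. Anal.} 24 (2021), 966--1002;
arXiv:2010.06933.

\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina, Global H\"older
regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} 32
(2016), 1353--1392; arXiv:1411.2956.

\bibitem{KimKL} J. Kim, M. Kim and K.-A. Lee, The fractional $p$-Laplacian on
hyperbolic spaces, arXiv:2210.07029 (2022).

\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi and E. Lindgren, Equivalence of
solutions to fractional $p$-Laplace type equations, \emph{J. Math. Pures Appl.}
132 (2019), 1--26; arXiv:1605.03455.

\bibitem{Kwa} M. Kwa\'snicki, Ten equivalent definitions of the fractional
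Laplace operator, \emph{Fract. Calc. Appl. Anal.} 20 (2017), 7--51;
arXiv:1507.07356.

\bibitem{Lom} L. Lombardini, Fractional perimeter and nonlocal minimal
surfaces, arXiv:1508.06241 (2015).

\bibitem{MS} C. Mart\'inez Carracedo and M. Sanz Alix, \emph{The Theory of
Fractional Powers of Operators}, North-Holland Mathematics Studies 187,
North-Holland, Amsterdam, 2001.

\bibitem{ST} P.~R. Stinga and J.~L. Torrea, Extension problem and Harnack's
inequality for some fractional operators, \emph{Comm. Partial Differential
Equations} 35 (2010), 2092--2122; arXiv:0910.2569.

\end{thebibliography}

\end{document}
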